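# A Short Proof that Stochastic Observability Implies Predictor and Filter Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDonald and Yüksel showed that the one step predictor of an observable hidden Markov model forgets an incorrect prior almost surely. Their proof, like the related arguments before it, rests on the Blackwell–Dubins merging theorem. We give a short self-contained proof of their theorem in its full generality. It uses neither that theorem nor any martingale theory, and it avoids Bayes' formula. The key observation is that a forecast error is orthogonal to the past, so that any function of the past may be subtracted from the likelihood ratio. The same orthogonality gives a direct passage from the predictor to the filter when the channel is continuous in total variation. Two examples mark the limits of the conclusions.

## I. Introduction

Observability expresses the idea that measurements eventually make up for ignorance of the initial state. For non-linear stochastic systems, McDonald and Yüksel [1] formulated this idea through test functions and proved that it forces predictors started from different priors to merge. The purpose of this paper is to give a simpler proof of that theorem.

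Let $\mathcal X$ and $\mathcal Y$ be Polish spaces. Under $P^\rho$, the state process $(X_n)_{n\ge0}$ is a Markov chain on $\mathcal X$ with initial law $\rho$ and transition kernel $T$. Given the states, the measurements $Y_n\in\mathcal Y$ are independent, with laws $G(\cdot|X_n)$. Put
$$\mathcal F_n=\sigma(Y_0,\dots,Y_{n-1}),\qquad \mathcal F_\infty=\sigma(Y_0,Y_1,\dots).$$

**Definition I.1.** The *predictor* and the *filter* with prior $\rho$ are the regular conditional distributions
$$\pi^\rho_{n-}=P^\rho(X_n\in\cdot\,|\mathcal F_n),\qquad \pi^\rho_n=P^\rho(X_n\in\cdot\,|\mathcal F_{n+1}).$$
We fix arbitrary versions, defined for every measurement history.

Throughout, $\mu$ is the true prior and $\nu$ is the prior used by the observer. Section II states the results and compares the proof with earlier ones, Section III gives examples, and Section IV contains the proofs. The main theorem is proved in Section IV-A, which depends only on the preliminaries below.

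### A. Notation and preliminaries

We write $\alpha(f)=\int f\,d\alpha$ and $\|\alpha\|_{TV}=\sup_{\|f\|_\infty\le1}|\alpha(f)|$. Two sequences $\alpha_n,\beta_n$ of probability measures on $\mathcal X$ *merge weakly* if $\alpha_n(f)-\beta_n(f)\to0$ for every bounded continuous $f$, that is, for every $f\in C_b(\mathcal X)$.

Let $K(\cdot|x)$ be the law of $Y_{[0,\infty)}=(Y_0,Y_1,\dots)$ when $X_0=x$. Write $Kg(x)=\int g\,dK(\cdot|x)$ and $\alpha K=\int K(\cdot|x)\,\alpha(dx)$. Under every prior, the conditional law of $Y_{[n,\infty)}$ given $X_n$ and $\mathcal F_n$ is $K(\cdot|X_n)$. Hence, for Borel sets $C\subset\mathcal Y^{\mathbb Z_+}$,
$$P^\rho(Y_{[n,\infty)}\in C\,|\,\mathcal F_n)=(\pi^\rho_{n-}K)(C)\qquad P^\rho\text{-a.s.}\tag{1}$$

Besides the Radon–Nikodym theorem, the main proof uses one textbook fact.

**Approximation by an algebra** [2]. *If $\lambda$ is a finite measure on the $\sigma$-field generated by an algebra $\mathcal A$, then $\inf_{A\in\mathcal A}\lambda(A\triangle B)=0$ for every measurable $B$. Consequently, linear combinations of indicators of sets in $\mathcal A$ are dense in $L^1(\lambda)$.*

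## II. Main Results and Related Work

### A. Observability

**Definition II.1** ([1]). The model is *observable* if, for every $f\in C_b(\mathcal X)$ and $\epsilon>0$, there is a bounded measurable function $g$ of finitely many measurements such that $\|f-Kg\|_\infty<\epsilon$. The number of measurements may depend on $f$ and $\epsilon$.

### B. Stability of the predictor and the filter

We assume that
$$P^\mu|_{\mathcal F_\infty}\ll P^\nu|_{\mathcal F_\infty}.\tag{2}$$
This holds in particular when $\mu\ll\nu$. The main theorem is the following.

**Theorem II.2** ([1, Theorem II.7]). *Suppose that the model is observable and that (2) holds. Then, $P^\mu$-almost surely, $\pi^\mu_{n-}$ and $\pi^\nu_{n-}$ merge weakly.*

The exceptional null set does not depend on the test function. This matters because $\mathcal X$ need not be compact, so $C_b(\mathcal X)$ need not be separable.

For completeness we also prove the companion result which transfers the conclusion to the filter.

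**Theorem II.3** ([1, Theorem II.9]). *Suppose that (2) holds and that $x\mapsto G(\cdot|x)$ is continuous in total variation. If the predictors merge weakly $P^\mu$-almost surely, in particular if the model is observable, then*
$$E^\mu\big|\pi^\mu_n(f)-\pi^\nu_n(f)\big|\to0\qquad\text{for every }f\in C_b(\mathcal X).$$

The further results of [1], which compare the total variation and relative entropy criteria, are not treated here.

### C. Literature review and comparison of proofs

Chigansky and Liptser [3] introduced the idea of writing a function of the state as the conditional mean of a function of the measurements. Van Handel [4], [5] developed it into a theory of observability, and [1] uses its uniform approximation form. The last step of our proof of Theorem II.2 is this known reduction.

The probabilistic content of the theorem lies in showing that the two forecasts of the future *measurements* merge. In [1], [4], [5] this is supplied by the theorem of Blackwell and Dubins [6]. Let $L$ be the density in (2) and $L_n=E^\nu[L|\mathcal F_n]$. The classical proof uses Bayes' formula to express the distance between the forecasts as
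$$E^\nu\big[\,|L-L_n|\;\big|\,\mathcal F_n\big]\big/L_n .$$
It then needs martingale convergence and positivity of the limit for the denominator, and a further convergence theorem for conditional expectations for the numerator.

Other proofs of merging are known. Miller and Sanchirico [7] turn persistent disagreement into an infinite sequence of uncorrelated bets and consider the long-run average gain. Vovk [8], for finite alphabets, constructs capital processes from Hellinger integrals.

Two earlier arguments are closest to ours. The change of measure computation in [3, Theorem 2.1] bounds the mean one step discrepancy at a fixed time by a martingale increment, and yields convergence in mean. Pomatto, Al-Najjar and Sandroni [9] link merging in probability, for finitely additive measures, to approximation by cylinder sets. We also borrow two classical devices: the first passage decomposition from the maximal inequalities of Kolmogorov and Doob, and the deduction of almost sure convergence from a maximal inequality and a dense class.

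**Contributions.** The theorems are due to [1], and the convergence assertion in Lemma IV.1 is due to [6]. What we contribute is the shorter route to them.

i) *[Predictor]* We apply a first passage decomposition directly to the disagreement between the forecasts, jointly over times and test events. One computation, (4) below, then controls all late times and all test events at once. The martingale $L_n$, the division by it, and both convergence theorems disappear. The computation also gives the explicit bound (3). We have not found this argument in the literature.

ii) *[Filter]* The proof of Theorem II.3 in [1] appeals to estimates from [10] and to Prokhorov's theorem for signed measures. We keep its splitting according to the sign of the error. We replace the rest by one identity and an elementary lemma, which is proved in the Appendix.

## III. Examples

Examples of observable systems can be found in [1]. The two below concern the form of the conclusions, and they are not used in the proofs.

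### A. The null set must depend on the incorrect prior

Let $\mathcal X=\{0,1\}^{\mathbb Z_+}$, let $X_{n+1}=SX_n$ with $S$ the shift, and let $Y_n$ be the first symbol of $X_n$. Then $Kg=g$. Functions of finitely many symbols are dense in $C_b(\mathcal X)$, so the model is observable.

Let $\mu$ be the fair coin measure. Given any sequence $y$, take $\nu=(\mu+\delta_y)/2$, so that $\mu\ll\nu$. Along the measurement sequence $y$,
$$\pi^\mu_{n-}=\mu,\qquad \pi^\nu_{n-}=\frac{2^{-n}\mu+\delta_{S^ny}}{2^{-n}+1}.$$
Their predictions of the first symbol differ by an amount tending to $1/2$ in absolute value. Thus no measurement sequence works for all $\nu\gg\mu$ simultaneously, and Theorem II.2 has to be read for a fixed pair of priors.

### B. The filter requires continuity, and may merge only in expectation

We use the familiar device of masking a sign by an independent sign. The states are the pairs $(z,u)$ with $z\in\{0\}\cup\{\theta/k:\theta=\pm1,\ k\ge1\}$ and $u=\pm1$. At each step $\theta/k$ moves to $\theta/(k+1)$, the point $0$ stays fixed, and $u$ is redrawn uniformly.

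At $(\theta/k,u)$ the channel sends one of four labelled messages:

- $u$, with probability $1/2$;
- the whole state, with probability $2^{-k-1}$;
- the product $\theta u$, with probability $q_k\le1/4$;
- a blank, otherwise.

At $(0,u)$ it sends $u$ or a blank with equal probability. Functions of $u$ and indicators of isolated states have the form $Kg$, with $g$ a bounded function of one measurement. They span a dense subspace of $C_b(\mathcal X)$, so the model is observable. The channel is continuous in total variation exactly when $q_k\to0$.

Start at $k=1$ with $u$ uniform. Let $\theta=1$ under $\mu$, and let $\theta$ be an independent uniform sign under $\nu$. The event $B$ that the whole state is never sent has positive probability, and on $B$ the $\nu$-posterior of $\theta$ stays uniform. So on $B$, whenever $\theta u$ is sent, the two filter estimates of $u$ differ by $1$.

For $q_k=1/4$, the expected difference is at least $P^\mu(B)/4$ at all times. Continuity therefore cannot be dropped from Theorem II.3. For $q_k=1/(4k)$ the channel is continuous, but by the second Borel–Cantelli lemma the difference equals $1$ infinitely often, almost surely on $B$. The conclusion of Theorem II.3 therefore cannot be made almost sure.

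## IV. Proofs

### A. Predictor Stability: Proof of Theorem II.2

Let $L=dP^\mu|_{\mathcal F_\infty}/dP^\nu|_{\mathcal F_\infty}$, and set
$$D_n=\tfrac12\,\big\|\pi^\mu_{n-}K-\pi^\nu_{n-}K\big\|_{TV}.$$

**Lemma IV.1.** *For every $\epsilon>0$, every $m$, and every $\mathcal F_m$-measurable $H\in L^1(P^\nu)$,*
$$P^\mu\Big(\sup_{n\ge m}D_n>\epsilon\Big)\le\frac{E^\nu|L-H|}{\epsilon}.\tag{3}$$
*Consequently $D_n\to0$ $P^\mu$-almost surely.*

*Proof.* Let $C_1,C_2,\dots$ be a countable algebra generating the Borel sets of $\mathcal Y^{\mathbb Z_+}$, and put $p^\rho_{n,j}=(\pi^\rho_{n-}K)(C_j)$. Approximation by this algebra, applied to the sum of the two measures, gives
$$D_n=\sup_j\,(p^\mu_{n,j}-p^\nu_{n,j}).$$
Let $A_{n,j}$ be the event that $n$ is the first time $\ge m$ with $D_n>\epsilon$, and that $j$ is the first index with $p^\mu_{n,j}-p^\nu_{n,j}>\epsilon$. Then $A_{n,j}\in\mathcal F_n$, and these events partition $\{\sup_{n\ge m}D_n>\epsilon\}$.

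Fix $n\ge m$ and $j$. Write $A=A_{n,j}$, and let
$$e=1_{\{Y_{[n,\infty)}\in C_j\}}-p^\nu_{n,j}$$
be the observer's forecast error. It is $\mathcal F_\infty$-measurable and $|e|\le1$. By (1),
$$E^\mu[e|\mathcal F_n]=p^\mu_{n,j}-p^\nu_{n,j},\qquad E^\nu[e|\mathcal F_n]=0 .$$
The first identity gives $\epsilon P^\mu(A)\le E^\mu[1_Ae]$. The second gives $E^\nu[H1_Ae]=0$, because $H1_A$ is $\mathcal F_n$-measurable. Therefore
$$\epsilon\,P^\mu(A)\le E^\mu[1_Ae]=E^\nu[L\,1_Ae]=E^\nu[(L-H)1_Ae]\le E^\nu\big[|L-H|\,1_A\big].\tag{4}$$
Summing over $n$ and $j$ proves (3).

The algebra $\bigcup_m\mathcal F_m$ generates $\mathcal F_\infty$, so $m$ and $H$ can be chosen to make $E^\nu|L-H|$ arbitrarily small. Hence $P^\mu(\limsup_nD_n>\epsilon)=0$ for every $\epsilon>0$. ∎

***Proof of Theorem II.2.*** Fix a measurement sequence along which $D_n\to0$. Given $f\in C_b(\mathcal X)$ and $\epsilon>0$, choose $g$ as in Definition II.1. Since $\alpha(Kg)=(\alpha K)(g)$,
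$$\big|\pi^\mu_{n-}(f)-\pi^\nu_{n-}(f)\big|\le2\epsilon+2\|g\|_\infty D_n .$$
Let $n\to\infty$ and then $\epsilon\to0$. ∎

### B. Filter Stability: Proof of Theorem II.3

We may assume $\|f\|_\infty\le1$. Put
$$b_n=\pi^\nu_n(f),\qquad s_n=\operatorname{sign}\big(\pi^\mu_n(f)-b_n\big).$$
Both are Borel functions of $Y_0,\dots,Y_n$ bounded by $1$. Holding $Y_0,\dots,Y_{n-1}$ fixed, regard them as functions of the last measurement $y$, and define
$$u_n(x)=\int s_n(y)\,\big(f(x)-b_n(y)\big)\,G(dy|x).$$
Under $P^\rho$, the conditional law of $(X_n,Y_n)$ given $\mathcal F_n$ is $\pi^\rho_{n-}(dx)G(dy|x)$. Thus, $P^\rho$-almost surely,
$$\pi^\rho_{n-}(u_n)=E^\rho\big[s_n(f(X_n)-b_n)\,\big|\,\mathcal F_n\big]=E^\rho\big[s_n(\pi^\rho_n(f)-b_n)\,\big|\,\mathcal F_n\big].$$
For $\rho=\nu$ this shows that $\pi^\nu_{n-}(u_n)=0$ almost surely under $P^\nu$, and hence under $P^\mu$ by (2). Taking $\rho=\mu$ and expectations, we obtain
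$$E^\mu\big|\pi^\mu_n(f)-\pi^\nu_n(f)\big|=E^\mu\big[(\pi^\mu_{n-}-\pi^\nu_{n-})(u_n)\big].\tag{5}$$

For every $n$ and every history, $|u_n|\le2$ and
$$|u_n(x)-u_n(x')|\le|f(x)-f(x')|+2\,\|G(\cdot|x)-G(\cdot|x')\|_{TV}.$$
So the functions $u_n$ are equicontinuous at each point. By Lemma A.1, the integrand on the right of (5) tends to zero along every measurement sequence on which the predictors merge weakly. It is bounded by $4$, so dominated convergence completes the proof. ∎

## V. Conclusion

Stability of the predictor in an observable model follows from two approximations. The likelihood ratio is close in $L^1$ to a function of finitely many early measurements, and such a function is orthogonal to all later forecast errors. A continuous test function is uniformly close to the conditional mean of a function of future measurements. A first passage decomposition turns the first approximation into an almost sure statement, and the second carries that statement from the measurements to the state.

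## Appendix. A Supporting Result for Section IV-B

The following lemma is classical. The second half of its proof is the usual gliding hump proof of Schur's theorem that weakly null sequences in $\ell^1$ converge to zero in norm.

**Lemma A.1.** *Let $\sigma_n$ be signed measures on $\mathcal X$ with $\|\sigma_n\|_{TV}\le2$ and $\sigma_n(f)\to0$ for all $f\in C_b(\mathcal X)$. If the functions $u_n$ satisfy $|u_n|\le2$ and are equicontinuous at each point, then $\sigma_n(u_n)\to0$.*

*Proof.* Fix $\epsilon>0$. Each point $z$ has an open neighbourhood $U_z$ on which $|u_n-u_n(z)|<\epsilon$ for all $n$. Since $\mathcal X$ is separable and metric, there is a countable, locally finite, continuous partition of unity $(\varphi_i)_{i\ge1}$ with each $\varphi_i$ vanishing outside some $U_{z_i}$. Then $|u_n-\sum_iu_n(z_i)\varphi_i|\le\epsilon$. With $c_{n,i}=\sigma_n(\varphi_i)$, we have $\sum_i|c_{n,i}|\le2$ and
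$$|\sigma_n(u_n)|\le2\epsilon+2\sum_i|c_{n,i}|.$$
It suffices to show that the last sum tends to zero.

For any $t_i\in[-1,1]$, the function $\sum_it_i\varphi_i$ belongs to $C_b(\mathcal X)$. Hence
$$\sum_it_ic_{n,i}\to0,\tag{6}$$
and in particular $c_{n,i}\to0$ for each $i$.

Suppose that, for some $\delta>0$, we have $\sum_i|c_{n,i}|>5\delta$ for infinitely many $n$. Among these $n$ choose inductively $n_1<n_2<\cdots$, together with $0=i_0<i_1<\cdots$, so that
$$\sum_{i\le i_{k-1}}|c_{n_k,i}|<\delta,\qquad\sum_{i>i_k}|c_{n_k,i}|<\delta .$$
Set $t_i=\operatorname{sign}c_{n_k,i}$ for $i_{k-1}<i\le i_k$. Then $\sum_it_ic_{n_k,i}>3\delta-2\delta=\delta$ for every $k$, which contradicts (6). ∎
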